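\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\def\Z{\mathbb{Z}}\def\R{\mathbb{R}}\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}\def\TT{\mathbb{T}}
\def\z{\mathrm z}\def\w{\mathrm w}\def\x{\mathrm x}\def\y{\mathrm y}\def\uu{\mathrm u}
\def\T{\mathrm T}\def\di{\partial}\def\vac{\boldsymbol{1}}
\def\llb{[\![}\def\rrb{]\!]}\def\cf{\mathfrak{c}_4}\def\ph{\varphi}
\def\cO{\mathcal O}\def\cL{\mathcal L}\def\cC{\mathcal C}
\def\cY{\mathcal Y}\def\cG{\mathcal G}\def\cI{\mathcal I}
\DeclareMathOperator\Hom{Hom}\DeclareMathOperator\Mat{Mat}
\DeclareMathOperator\Sym{Sym}\DeclareMathOperator\Ber{Ber}
\DeclareMathOperator\ad{ad}\DeclareMathOperator\Ad{Ad}\DeclareMathOperator\tr{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
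\theoremstyle{remark}\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Self-dual Yang--Mills theory as a vertex algebra]{Self-dual Yang--Mills theory as a vertex algebra in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A globally conformal invariant quantum field theory is described by a vertex algebra in higher dimension. The familiar examples consist of Wick polynomials in generalized free fields. We construct interacting ones. For every $N\geqslant2$ we obtain a simple, finitely generated conformal vertex algebra in dimension four, with finite-dimensional energy eigenspaces and a stress-energy tensor, which contains a $\mathfrak{gl}_N$ connection obeying the self-dual Yang--Mills equations. Its correlation functions are rational and generate multi-instanton solutions. It is not a subquotient of any algebra of generalized free fields, of any signature. The models contain ghost fields and are not unitary.
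\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Global Conformal Invariance (GCI) makes the correlation functions of a quantum field theory rational \cite{NT01}. Such a theory can therefore be treated algebraically, as a vertex algebra in higher dimension \cite{N05,BN06}. One of the aims of this formalism is to find, in four dimensions, exact models that are not free, and in particular a gauge theory with rational correlation functions \cite{NST03}. With this aim in view, Bakalov and Nikolov \cite{BN22} showed how a vertex algebra in even dimension is recovered from its restriction to a line and an action of the conformal Lie algebra. Their theorem leaves open whether any interacting model exists.

The positive-energy examples that we know of are algebras of Wick polynomials in generalized free fields, together with their interpolations to a non-integer number of fields. Several natural classes of unitary models are known to contain nothing else \cite{NST02,NRT08,FK15}. The examples given by Moriwaki \cite{M26} for his more general axioms are generalized free as well. Giving up unitarity does not remove the basic difficulty. When a nonlinear field equation is solved near a singularity, logarithms usually appear, and they destroy rationality.

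In this paper we construct an interacting non-abelian gauge theory with GCI. Our main result, the Existence Theorem \ref{TH}, provides a conformal vertex algebra $V$ in dimension $4$ in which the self-dual Yang--Mills equations hold as operator identities. It is simple and finitely generated, and it has finite-dimensional energy eigenspaces and a stress-energy tensor. All composite fields and all their products are defined exactly, each structure constant being a finite sum. We prove that $V$ is not a subquotient of any algebra of generalized free fields, and that the higher spin symmetries of its free limit are broken (Proposition \ref{pHS}). We do not obtain positivity: $V$ is not unitary, and we make no claim about unitary models.

The idea of the construction is as follows. A solution of the field equation near a puncture has a regular part and a polar part. A state is a polynomial in the regular part multiplied by a derivative of the delta-function of the polar part. To multiply states placed at several points, we solve the equation with prescribed polar parts at these points and integrate the product of the states over the space of solutions.

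Three things are needed for this to work. First, the gauge must be fixed without breaking conformal symmetry. We do this by writing the self-duality equations as a nonlinear Weyl equation with values in matrices tensored with the dual twistor space (Sect.\ \ref{sgauge}). Second, the solutions must be rational. This follows from Ward's twistor correspondence \cite{W77} and the vanishing of one cohomology group (Sect.\ \ref{spoles}). Third, associativity involves a Jacobian. It equals $1$ once every field is given an odd partner, as in the mechanism of Parisi and Sourlas \cite{PS79}.

Thus $V$ is a four-dimensional relative of the chiral de Rham complex of Malikov, Schechtman and Vaintrob \cite{MSV99}, in its interpretation by formal loops due to Kapranov and Vasserot \cite{KV04}. A gauge theory analog of that complex was studied with path integrals by Frenkel, Losev and Nekrasov \cite{FLN08}. The closest earlier work is that of Costello \cite{C21} and Costello and Paquette \cite{CP22}. We owe to them the principle that an anomaly-free holomorphic theory on twistor space has rational correlation functions on space-time, which they develop by perturbative quantization. Rational correlation functions of the stress tensor multiplet in self-dual $\mathcal N=4$ theory were computed from twistor Feynman rules in \cite{CDE15}. Our contribution is an algebraic construction, with no renormalization, of a complete state space satisfying the axioms of \cite{N05}, together with the structure and non-triviality results stated above. Deriving the axioms from a sewing property goes back, in dimension one, to Huang \cite{H97}. The pole bounds come from the weight argument of \cite{BN22}.

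\subsection*{Notation}
We work over $\C$. Vertex algebras are superspaces, and the Koszul sign rule is understood. Points of $\C^4$ are written $\z,\w,\x$, and $\z^2$ is the Euclidean square. The space $V\llb\z\rrb_{\z^2}$ consists of power series divided by powers of $\z^2$. The indices $\kappa,\nu$ run from $1$ to $4$, and the spinor indices $r,s,\alpha,\beta,\gamma$ from $1$ to $2$.

\section{Vertex Algebras in Dimension $4$}

In this section we recall the axioms and fix twistor notation. We then introduce an invariant which detects that a vertex algebra is not made of Wick polynomials.

\subsection{Conformal vertex algebras}
Following \cite{N05,BN22}, a \textbf{vertex algebra} in dimension $4$ is a superspace $V$ with an even vector $\vac$, commuting even operators $T_\nu$, and an even map $V\otimes V\to V\llb\z\rrb_{\z^2}$, $a\otimes b\mapsto Y(a,\z)b$. The axioms are:
\begin{enumerate}
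\item[$(a)$] $T_\nu\vac=0$, $Y(\vac,\z)a=a$, and $Y(a,\z)\vac$ is a power series with constant term $a$.
\item[$(b)$] $[T_\nu,Y(a,\z)]=\di_\nu Y(a,\z)$.
\item[$(c)$] For all $a,b$ there is $K$ such that, for every $c$, the series $((\z-\w)^2)^KY(a,\z)Y(b,\w)c$ lies in $V\llb\z,\w\rrb_{\z^2\w^2}$ and is supersymmetric under the exchange of $(a,\z)$ with $(b,\w)$.
\end{enumerate}
The \textbf{modes} of $a$ are the coefficients of $Y(a,\z)$ in a basis of functions $(\z^2)^kh(\z)$ with $h$ harmonic and homogeneous. We call $V$ \textbf{simple} if no proper non-zero subspace is stable under all modes.

Let $\cf$ be the complex conformal Lie algebra, with translations $T_\nu$, dilation $H$ and rotations $\Omega_{\kappa\nu}$. The algebra $V$ is \textbf{conformal} if the $T_\nu$ extend to an action of $\cf$ such that the rotations act locally finitely, $H$ is diagonalizable with eigenvalues in $\frac12\Z_{\geqslant0}$, $\cf\vac=0$, and
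\begin{equation}\label{equiv}
[X,Y(a,\z)]=Y\bigl((e^{-\ad(\z\cdot\T)}X)a,\z\bigr),\qquad X\in\cf .
\end{equation}
This form of conformal equivariance is taken from \cite[Sect.\ 3]{BN22}. The eigenvalues of $H$ are called energies, and its eigenspaces are denoted $V_\Delta$.

\subsection{Twistors and frames}
Identify $\z$ with a $2\times2$ matrix $(z^{r\alpha})$ so that $\z^2=\det\z$. Let $\TT=\C^2\oplus\C^2$, with elements $Z=(\lambda,\mu)$, and let $\PP^3=\PP(\TT)$. A point $\z$ defines the line $L_\z=\{\mu=\z\lambda\}$, and we put $L_\infty=\{\lambda=0\}$. The lines $L_\z$ and $L_\w$ are disjoint exactly when $(\z-\w)^2\ne0$, and both are disjoint from $L_\infty$.

The group $G=\mathrm{PGL}(\TT)$ has Lie algebra $\cf$. It contains
\[
n(\x)=e^{\x\cdot\T}\colon(\lambda,\mu)\mapsto(\lambda,\mu+\x\lambda),\qquad q^H\colon(\lambda,\mu)\mapsto(\lambda,q\mu).
\]
The block-diagonal subgroup $G_0$ consists of the rotations and dilations. A \textbf{frame} at $\x\in\C^4$ is an element $g\in G$ with $g(0)=\x$. Let $\cC_n$ be the affine variety of $n$-tuples $g=(g_1,\dots,g_n)$ of frames whose base points satisfy $\x_{ij}^2:=(\x_i-\x_j)^2\neq0$ for $i\ne j$. We denote its ring of regular functions by $R_n$, and set
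\[
\rho_j=(\z-\x_j)^2,\qquad \cO_n=R_n[\z][\rho_1^{-1},\dots,\rho_n^{-1}].
\]

\subsection{Wick polynomials and valence}
Let $\Pi=\prod_j\rho_j\prod_{i<j}\x_{ij}^2$. By locality,
\begin{equation}\label{prod}
Y(a,\z)Y(b_1,\x_1)\cdots Y(b_n,\x_n)\vac
\end{equation}
becomes a power series after multiplication by a power of $\Pi$. It therefore defines an element of the localization $V\llb\z,\x_1,\dots,\x_n\rrb_\Pi$.

\begin{definition}
An element $a$ has \textbf{finite valence} if there is $k$ with the following property. For all $n$ and $b_1,\dots,b_n$, the value of any linear functional on \eqref{prod} is a sum of fractions, each of which has at most $k$ distinct factors $\rho_j$ in its denominator.
\end{definition}

By an \textbf{algebra of generalized free fields} we mean the vertex algebra of Wick polynomials in a family of fields with scalar supercommutators and in their derivatives. The family may be infinite, and no positivity is assumed.

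\begin{lemma}\label{lval}
In a subquotient of an algebra of generalized free fields, every element has finite valence.
\end{lemma}

\begin{proof}
Let $a$ be a Wick polynomial of degree $k$. Each term of the Wick expansion of \eqref{prod} contains at most $k$ contractions with $a$, so $a$ has finite valence. The property passes to subalgebras and to quotients, because linear functionals can be extended and pulled back.
\end{proof}

\section{Rational Solutions of the Self-Duality Equations}

This section concerns the classical equation. We construct its solutions with prescribed poles and describe what happens when several poles merge.

\subsection{A conformally invariant gauge}\label{sgauge}
Let $W=\Hom(\TT,\Mat_N)$ and $\cL=W\otimes\cO_{\PP^3}(-1)$. Sections of $\cL$ are $W$-valued functions of $Z$, homogeneous of degree $-1$. The product
\[
(\xi\eta)(Z)=\langle\xi(Z),Z\rangle\,\eta(Z),
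\]
in which a matrix acts on $W$ by left multiplication, makes $\cL$ a $G$-equivariant sheaf of associative algebras without unit.

Put $\hat\lambda=(\lambda_2,-\lambda_1)$ and $D_r=\sum_\alpha\hat\lambda^\alpha\di_{r\alpha}$. The vector fields $D_1,D_2$ span the tangent spaces to the fibers of the map $(\z,\lambda)\mapsto Z=(\lambda,\z\lambda)$. Our field is a pair $\psi=(\psi_1,\psi_2)$ of $W$-valued functions of $\z$, subject to
\begin{equation}\label{MC}
D_1\psi_2-D_2\psi_1+\langle\psi_1,Z\rangle\psi_2-\langle\psi_2,Z\rangle\psi_1=0\qquad\text{for all }\lambda .
\end{equation}
Such a pair is the same as an $\cL$-valued one-form along the fibers. Indeed, the components of such a form have degree $0$ in $\lambda\in\PP^1$, and so do not depend on $\lambda$. Eq.\ \eqref{MC} is the Maurer--Cartan equation for this form. Hence it is $G$-invariant.

To see its content, write $\ph(\z)=\psi(\z)\circ n(\z)$ in matrix components $\ph=(A,C)$:
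\[
\langle\psi_r(\z),(\lambda,\mu)\rangle=\sum_\beta\hat\lambda^\beta A_{r\beta}(\z)+\sum_sC_{rs}(\z)(\mu-\z\lambda)^s .
\]
Translations act on $\ph$ by shifting the argument, and $A$ and $C$ have scaling dimensions $1$ and $2$. With $\nabla=\di+A$ and $\epsilon_{12}=-\epsilon_{21}=1$, Eq.\ \eqref{MC} becomes
\begin{equation}\label{AC}
\nabla_{1\alpha}A_{2\beta}-\nabla_{2\alpha}A_{1\beta}=\epsilon_{\alpha\beta}(C_{12}-C_{21}),\qquad
\nabla_{1\alpha}C_{2s}-\nabla_{2\alpha}C_{1s}=0 .
\end{equation}
In terms of $A_r=\sum_\beta\hat\lambda^\beta A_{r\beta}$, the part of the first equation that is symmetric in $\alpha,\beta$ reads
\begin{equation}\label{SD}
D_1A_2-D_2A_1+[A_1,A_2]=0 .
\end{equation}
These are the \textbf{self-dual Yang--Mills equations}. The remaining equations involve the auxiliary field $C$ and restrict the gauge. (For Maxwell's equations, a conformally invariant gauge was found by Eastwood and Singer \cite{ES85}.)

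\begin{remark}\label{rgauge}
Every self-dual connection with formal power series coefficients is gauge equivalent to a solution of \eqref{AC} with $C=0$. Indeed, for $C=0$ the only further condition is $\nabla\cdot A=0$. It is achieved by the gauge transformation $A\mapsto k^{-1}\nabla k$, where $k$ is a formal solution of $\nabla\cdot\nabla k=0$ with $k(0)=1$.
\end{remark}

\subsection{The linear equation}\label{slin}
The linearization of \eqref{MC} is the Weyl equation $\sigma\cdot\di\psi=0$ with values in $W$. We use some standard facts about it (see, e.g., \cite{S79}). Its solutions are harmonic. It has a two-sided fundamental solution $S(\z)$, which is a linear matrix function divided by $(\z^2)^2$. The solutions with components in $\C[\z]_{\z^2}$ form a direct sum $M\oplus P$, described as follows.

The space $M$ consists of the polynomial solutions. Those of degree $k$ form the tensor product of $W$ with an irreducible module for the rotations, on which $i\Omega_{12}$ has largest eigenvalue $k+\frac12$. The space $P$ is the image of $M$ under the inversion $(\lambda,\mu)\mapsto(\mu,\lambda)$. It lives in degrees $\leqslant-3$ and is spanned by the derivatives of the columns of $S$.

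Let $M^\vee$ be the graded dual of $M$. On $W$ the operator $i\Omega_{12}$ has eigenvalues $\pm\frac12$. The coordinates of degree $k$ on $M$, and the elements of degree $-3-k$ in $P$, have energies $k+1$ and $k+2$. Thus $H$ has positive integer eigenvalues and finite-dimensional eigenspaces on $M^\vee\oplus P$. Moreover, the joint eigenvalues $(\Delta,j)$ of $(H,i\Omega_{12})$ on this space satisfy
\begin{equation}\label{wt}
|j|\leqslant\Delta .
\end{equation}

Fix a $G_0$-equivariant, degree-preserving linear projection $\pi$ from all pairs $\psi$ with components in $\C[\z]_{\z^2}$ onto $M\oplus P$. We apply it to series term by term. For $\psi$ with components in $\cO_n$, define
\[
(m_i,p_i)=\pi(g_i^{-1}\psi\text{ expanded at }0),\qquad (m_\infty,p_\infty)=\pi(\psi\text{ expanded at }\infty).
\]
We call $p_1,\dots,p_n,m_\infty$ the \textbf{data} of $\psi$, and $m_1,\dots,m_n,p_\infty$ its \textbf{responses}. The data are finite sums of homogeneous terms, while the responses may be infinite sums.

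\begin{lemma}\label{llin}
A solution of the Weyl equation with components in $\cO_n$ is determined by its data. All data in $R_n\otimes(P^n\oplus M)$ are attained by $R_n$-linear combinations of elements of $M$ and of the spaces $n(\x_i)P$.
\end{lemma}

\begin{proof}
The homogeneous terms in an expansion of a solution are again solutions. So a solution with zero data has no terms of negative degree at any $\x_i$, and only such terms at $\infty$. When the $\x_i$ are real, it is a bounded harmonic function on $\R^4$ that tends to zero, hence it vanishes. Such configurations are Zariski dense, which proves the first claim.

An element of $M$ has all $p_i=0$. Write $g_i=n(\x_i)h$, where $h(0)=0$. The only non-zero datum of $n(\x_i)p$ is $p_i$, which is the $P$-component of $h^{-1}p$. This depends invertibly on $p$, because $h$ preserves the solutions that are Taylor series.
\end{proof}

\subsection{Solutions with prescribed poles}\label{spoles}
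Choose homogeneous linear coordinates on $P^n\oplus M$ and regard them as formal variables.

\begin{proposition}\label{puniv}
There is a unique formal power series $\psi_g$ in these variables, without constant term and with coefficients having components in $\cO_n$, which solves \eqref{MC} and whose data are the variables themselves. More generally, a solution of \eqref{MC} that is a formal series without constant term in any set of parameters is determined by its data.
\end{proposition}

\begin{proof}
The lowest order term in the difference of two solutions with the same data solves the linear equation and has zero data. So uniqueness follows from Lemma \ref{llin}.

For existence, let $\mathcal X\subset\PP^3\times\cC_n$ be the complement of the disjoint families of lines $L_{\x_1},\dots,L_{\x_n},L_\infty$. All cohomology of $\cO(-1)$ on $\PP^3$ vanishes. The local cohomology sequence and excision therefore give
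\[
H^k(\mathcal X,\cL)=\bigoplus_LH^{k+1}_L(\cL)=\bigoplus_LH^k\bigl((\PP^3\times\cC_n)\setminus L,\cL\bigr),
\]
with $L$ running over these families. The complement of one family is a union of two affine open sets. Hence
\begin{equation}\label{H2}
H^2(\mathcal X,\cL)=0 .
\end{equation}

Fix a finite affine cover of $\mathcal X$. Let $(\Gamma_{jk})$ be a multiplicative \v Cech cocycle whose entries are formal series in the variables, with constant term $1$ and all other coefficients in $\cL$. Pull it back to $\operatorname{Spec}\cO_n\times\PP^1$ along $(\z,\lambda)\mapsto Z$. On this space $H^0$ and $H^1$ of $\cO(-1)$ vanish. Order by order, we obtain a unique factorization $\Gamma_{jk}=u_ju_k^{-1}$ by series of the same kind.

Since $D_r\Gamma_{jk}=0$, the expression $\psi_r=u_j^{-1}D_ru_j$ does not depend on $j$. It has degree $0$ in $\lambda$, so it does not depend on $\lambda$ either. Thus its coefficients have components in $\cO_n$, and it satisfies \eqref{MC} by its form. This is Ward's construction \cite{W77}.

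To first order, it is the Penrose transform \cite{EPW81} from $H^1(\mathcal X,\cL)$ to linear solutions. This transform is surjective. Indeed, the class $(\mu^1)^{k+1}/(\lambda_1^{k+1}\lambda_2)$ on $\PP^3\setminus L_\infty$ gives a non-zero multiple of $((z^{11})^k,0)$. By irreducibility the image contains $M$, and by covariance it contains each $n(\x_i)P$.

Now suppose that $\Gamma$ has been chosen up to order $k-1$ so that $\psi$ has the required data to that order. By \eqref{H2} it extends to a cocycle up to order $k$, one monomial at a time. Adding a linear cocycle to the coefficient of a monomial of order $k$ changes the same coefficient of $\psi$ by its Penrose transform. By Lemma \ref{llin}, we can use this freedom to correct the data at order $k$.
\end{proof}

From now on, the responses are regarded as formal functions of the data, by means of $\psi_g$. Uniqueness has two immediate consequences. If $p_i=0$, then $\psi_g$ is the solution for the configuration with the $i$-th frame removed. If all $p_i=0$, then its coefficients are polynomials in $\z$, and $p_\infty=0$.

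\subsection{Gluing}
For $g\in\cC_n$ and $h\in\cC_k$, set
\[
g\circ_qh=(g_1,\dots,g_{n-1},\,g_nq^Hh_1,\dots,g_nq^Hh_k).
\]
We mark the data and responses for $h$ with primes. Note that $q^H$ on $P$, and $q^{-H}$ on $M$, involve only positive powers of $q$.

\begin{lemma}\label{lglue}
The equations
\begin{equation}\label{fix}
p_n=q^Hp'_\infty(p'_1,\dots,p'_k,m'_\infty),\qquad m'_\infty=q^{-H}m_n(p_1,\dots,p_n,m_\infty)
\end{equation}
determine $p_n$ and $m'_\infty$ as power series in $q$ and in the remaining data. Substituting these into $m_1,\dots,m_{n-1}$, $m'_1,\dots,m'_k$, $p_\infty$ gives the Laurent expansions at $q=0$ of the responses for $g\circ_qh$.
\end{lemma}

\begin{proof}
Since $p'_\infty$ vanishes when all $p'_j=0$, the system \eqref{fix} can be solved by iteration in powers of the $p'_j$. The solution is unique even among series whose coefficients are Laurent series in $q$.

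Let $\psi=\psi_{g\circ_qh}$, and let $\y_j$ be the base points of $h$. Expand each coefficient of $\psi$ in $q$ at fixed $\z$. The merging points are $\x_n+O(q)$, and their squared distances are $q^2$ times units. So the result is a solution whose only poles are at $\rho_1,\dots,\rho_n$, with Laurent series in $q$ as coefficients. The uniqueness argument applies to such coefficients as well. Hence this solution is $\psi_g$, evaluated at the given $p_1,\dots,p_{n-1},m_\infty$ and at some $p_n$. In the same way, the expansion of $(g_nq^H)^{-1}\psi$ in $q$ is $\psi_h$, evaluated at the given $p'_j$ and at some $m'_\infty$. Expansion in $q$ commutes with taking the responses at the frames of $g\circ_qh$ and at its point $\infty$.

It remains to show that these $p_n$ and $m'_\infty$ satisfy \eqref{fix}. Each coefficient of $g_n^{-1}\psi$ has the form
\[
q^{-K}f(\z,q)\prod_j\bigl((\z-q\y_j)^2\bigr)^{-K},
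\]
with $f$ a power series. We may expand it first in $q$ and then at $\z=0$. We may also put $\z=q\w$, expand in $q$, and then expand at $\w=\infty$. Both procedures leave $f$ unchanged and expand the denominators in powers of $q\y_j$, so they give the same double series. Applying the linear and equivariant map $\pi$, we get $(m_n,p_n)=q^H(m'_\infty,p'_\infty)$.
\end{proof}

\section{The Existence Theorem}

We now quantize the solutions of the previous section and study the resulting algebra.

\subsection{Formulation of the theorem}

\begin{definition}
A \textbf{stress-energy tensor} in a conformal vertex algebra is a collection $\Theta_{\kappa\nu}\in V_4$ such that
\[
\sum_\kappa T_\kappa\Theta_{\kappa\nu}=0,\qquad \int_{S^3}\sum_\kappa z^\kappa\,Y(\Theta_{\kappa\nu},\z)=T_\nu .
\]
Here the integral over the real unit sphere is taken term by term. We do not require the tensor to be in symmetric traceless form.
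\end{definition}

\begin{theorem}\label{TH}
For every $N\geqslant2$ there is a conformal vertex algebra $V$ in dimension $4$ with the following properties.
\begin{enumerate}
\item[$(a)$] $V$ is simple and is generated by finitely many elements of energies $1$ and $2$. All energies are integers, all $V_\Delta$ are finite dimensional, and $V_0=\C\vac$.
\item[$(b)$] Among the generators are the entries of $N\times N$ matrices $A_{r\alpha}$ and $C_{rs}$, whose fields commute and satisfy \eqref{AC}. In particular, $A$ obeys the self-dual Yang--Mills equations. A gauge-invariant differential polynomial in $A$ vanishes in $V$ only if it vanishes on all formal self-dual connections.
\item[$(c)$] $V$ has a stress-energy tensor.
\item[$(d)$] The instanton density $\cI=*\tr(F\wedge F)$, where $F$ is the curvature of $A$, has infinite valence. Hence $V$ is not a subquotient of any algebra of generalized free fields.
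\end{enumerate}
\end{theorem}

In Sect.\ \ref{sstates} we define $V$ and operations with any number of inputs. Their sewing property is proved in Sect.\ \ref{ssew}, and the axioms are deduced from it in Sects.\ \ref{scov} and \ref{sloc}. Parts $(a)$--$(d)$ are proved in Sects.\ \ref{sgen}--\ref{sinst}.

\subsection{The space of states}\label{sstates}
For a vector space $E$, let $\tilde E$ be the direct sum of $E$ and an odd copy of $E$, with coordinates $(e,\dot e)$. A formal map $\Phi$ lifts to these spaces by
\[
\tilde\Phi(e,\dot e)=(\Phi(e),\Phi'(e)\dot e).
\]
Lifting respects composition and intertwines the odd vector fields $\dot e\,\di_e$. We set
\[
V=\Sym(\tilde M^\vee)\otimes\Sym(\tilde P),\qquad \vac=1,\qquad \overline V=\prod_\Delta V_\Delta .
\]
The group $G_0$ acts on $V$. By Sect.\ \ref{slin}, the statements about energies in part $(a)$ hold, and \eqref{wt} holds on all of $V$. The vector field $\dot e\,\di_e$ induces an odd operator $d$ on $V$ with $d^2=0$. We assign \textbf{ghost number} $1$ to the odd part of $\tilde M^\vee$, and $-1$ to the odd part of $\tilde P$.

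An element $u\in\Sym(\tilde P)$ is a differential operator with constant coefficients on $\tilde P$. Write $\langle u,f\rangle$ for the value of $uf$ at the origin, so that $\langle\exp\tilde p,f\rangle=f(\tilde p)$. For $g\in\cC_n$, define $\cY(g)\colon V^{\otimes n}\to\overline V$ by
\begin{equation}\label{defY}
\cY(g)(f_1u_1\otimes\cdots\otimes f_nu_n)=\pm\bigl\langle u_1\cdots u_n,\ f_1(\tilde m_1)\cdots f_n(\tilde m_n)\exp\tilde p_\infty\bigr\rangle .
\end{equation}
Here $f_i\in\Sym(\tilde M^\vee)$, the sign is the Koszul sign, and $u_i$ acts on the variable $\tilde p_i$. The functions $\tilde m_i$ and $\tilde p_\infty$ are the lifted responses. The right-hand side is a formal function of $\tilde m_\infty$ with values in the completion of $\Sym(\tilde P)$, which is the same as an element of $\overline V$.

\begin{lemma}\label{lelem}
The matrix elements of $\cY(g)$ are regular functions on $\cC_n$, supersymmetric under simultaneous permutations of frames and inputs. An input $\vac$ may be deleted together with its frame, and with no inputs $\cY=\vac$. Moreover, $\cY(1)=\mathrm{id}$, and for $k,k_i\in G_0$ we have
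\[
\cY(kg_1k_1,\dots,kg_nk_n)=k\,\cY(g)\,(k_1\otimes\cdots\otimes k_n).
\]
\end{lemma}

\begin{proof}
A matrix element is a polynomial in finitely many Taylor coefficients of the responses, and these lie in $R_n$. Symmetry and equivariance follow from the uniqueness of $\psi_g$ and the equivariance of $\pi$. The statements about $\vac$ follow from the observations after Proposition \ref{puniv}. For the single frame $1$, the expansions at $0$ and at $\infty$ coincide. So $m_1=m_\infty$ and $p_\infty=p_1$, which gives $\cY(1)=\mathrm{id}$.
\end{proof}

\subsection{Sewing}\label{ssew}

\begin{proposition}\label{psew}
The Laurent expansion of $\cY(g\circ_qh)$ at $q=0$ is
\begin{equation}\label{sew}
\cY(g)\bigl(\mathrm{id}^{\otimes(n-1)}\otimes q^H\cY(h)\bigr).
\end{equation}
The same holds for insertion at any other input.
\end{proposition}

\begin{proof}
Fix a matrix element and work modulo $q^K$. Then only finitely many data, and only the components of $\tilde p_n$ and $\tilde m'_\infty$ of energy less than $K$, play a role. We may treat the data other than these two as nilpotent parameters.

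Before the operators $u'_j$ of the inner inputs are applied, the vector produced by $q^H\cY(h)$ is the following function of $\tilde m\in\tilde M$:
\[
\prod_jf'_j\bigl(\tilde m'_j(\tilde p',q^{-H}\tilde m)\bigr)\ \exp\bigl(q^H\tilde p'_\infty(\tilde p',q^{-H}\tilde m)\bigr).
\]
Insert it in the $n$-th input of \eqref{defY}. This replaces $\tilde m$ by $\tilde m_n$ and turns the exponential into derivatives with respect to $\tilde p_n$. The result is
\begin{equation}\label{LGsum}
\sum_I\frac1{I!}\,\di^I_{\tilde p_n}\bigl(\tilde\Phi^I\,\Psi\bigr)\Big|_{\tilde p_n=0},\qquad \Phi=q^Hp'_\infty(p',q^{-H}m_n),
\end{equation}
where $I$ runs over multi-indices. The function $\Psi$ is the product of $\exp\tilde p_\infty$, the $f_i(\tilde m_i)$ with $i<n$, and the $f'_j(\tilde m'_j)$.

By Lemma \ref{lLG}, the sum \eqref{LGsum} equals $\Psi/\Ber(1-\di\tilde\Phi/\di\tilde p_n)$, evaluated at the fixed point $\tilde p_n=\tilde\Phi$. The even part of $\tilde\Phi$ does not depend on odd variables. Hence the Jacobian matrix is block triangular, and both of its diagonal blocks equal $1-\di\Phi/\di p_n$. Its Berezinian is therefore $1$.

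The fixed point is the lift of the solution of \eqref{fix}. By Lemma \ref{lglue} and the chain rule, the value of $\Psi$ there is the expansion of the function inside the bracket in \eqref{defY} for $g\circ_qh$. It remains to apply the operators $u_i$ and $u'_j$.
\end{proof}

\subsection{Covariance properties}\label{scov}
For $X\in\cf$ and $a\in V$, define
\[
Xa=\frac{d}{dt}\cY(e^{tX})a\,\Big|_{t=0}.
\]
By $G_0$-equivariance, a homogeneous $X$ shifts the energy by its degree, so $Xa\in V$. On the Lie algebra of $G_0$ this is the given action, and $X\vac=0$ for all $X$.

Apply Proposition \ref{psew} with the single frame $e^{tX}$, first as the outer and then as the inner configuration, and differentiate at $t=0$. In both cases the matrix elements of \eqref{sew} become polynomials in $q$, so we may set $q=1$. We obtain
\begin{equation}\label{LR}
X\,\cY(g)=\frac d{dt}\cY(e^{tX}g_1,\dots,e^{tX}g_n)\Big|_{t=0},\qquad
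\cY(g)X^{(i)}=\frac d{dt}\cY(\dots,g_ie^{tX},\dots)\Big|_{t=0},
\end{equation}
where $X^{(i)}$ acts on the $i$-th input. Together these give the Ward identity
\begin{equation}\label{ward}
X\,\cY(g)=\sum_i\cY(g)\,(\Ad g_i^{-1}X)^{(i)} .
\end{equation}
Differentiating the case $n=1$ at $g=1$ shows that we have a representation of $\cf$ on $V$.

We define the state-field correspondence by
\[
Y(a,\z)b=\cY(n(\z),1)(a\otimes b).
\]
Then \eqref{ward} gives \eqref{equiv}, and \eqref{LR} gives $Y(T_\nu a,\z)=\di_\nu Y(a,\z)$. These imply translation covariance. The vacuum axioms follow from Lemma \ref{lelem}, since the matrix elements of $Y(a,\z)\vac=\cY(n(\z))a$ are polynomials in $\z$. Finally, all maps in \eqref{defY} are lifts. Hence $\cY$ preserves the ghost number and commutes with $d$, so that $d$ is an odd derivation of $Y$.

\subsection{Pole bounds and locality}\label{sloc}
The next proof is the argument of \cite[Sect.\ 4.5]{BN22}. There \eqref{wt} is deduced from unitarity, whereas here it holds by construction.

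\begin{lemma}\label{lpole}
If $a\in V_\Delta$ and $b\in V_{\Delta'}$, then $(\z^2)^{\Delta+\Delta'}Y(a,\z)b\in V\llb\z\rrb$.
\end{lemma}

\begin{proof}
The component of $Y$ in $\Hom(V_\Delta\otimes V_{\Delta'},V_{\Delta''})$ has entries in $\C[\z]_{\z^2}$. It is rotation equivariant and homogeneous of degree $\Delta''-\Delta-\Delta'$. Suppose it contains a term $(\z^2)^kh(\z)$ with $h$ harmonic of degree $l$. Then the irreducible module of harmonic polynomials of degree $l$ occurs in this space of homomorphisms. On that module $i\Omega_{12}$ has the eigenvalue $l$, so $l\leqslant\Delta+\Delta'+\Delta''$ by \eqref{wt}. Since $2k+l=\Delta''-\Delta-\Delta'$, we get $k\geqslant-\Delta-\Delta'$.
\end{proof}

To prove locality, consider
\[
f(\z,\w)=\cY(n(\z),n(\w),1)(a\otimes b\otimes c).
\]
Its components are rational functions with poles only at $\z^2$, $\w^2$ and $(\z-\w)^2$. Since $q^Hn(\w)=n(q\w)q^H$, Proposition \ref{psew} gives three expansions of $f$:
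\begin{itemize}
\item for small $\w$, it is $Y(a,\z)Y(b,\w)c$;
\item for small $\z$, it is $\pm Y(b,\w)Y(a,\z)c$, with the Koszul sign;
\item for small $\uu=\z-\w$, it is $Y(Y(a,\uu)b,\w)c$.
\end{itemize}
By the third expansion and Lemma \ref{lpole}, the order of the pole of $f$ at $(\z-\w)^2$ is at most $K=\Delta+\Delta'$, in every component and for every $c$. The first two expansions bound the orders at $\w^2$ and $\z^2$ in the same way. Hence $((\z-\w)^2)^Kf$ lies in $V\llb\z,\w\rrb_{\z^2\w^2}$, and its first two expansions coincide. Thus $V$ is a conformal vertex algebra.

Repeated use of Proposition \ref{psew} also shows that the product \eqref{prod} is represented by the rational function $\cY(n(\z),n(\x_1),\dots,n(\x_n))(a\otimes b_1\otimes\cdots\otimes b_n)$.

\subsection{Generators and simplicity}\label{sgen}
Denote again by $\ph=(A,C)$ the coordinates of degree $0$ on $M$, viewed as elements of $V$, and let $\dot\ph=d\ph$. For a constant vector $e$, the function $S(\z)e$ lies in $P$. Let $\chi(e)$ be its odd copy, so that $d\chi(e)=\pm Se$.

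By \eqref{defY}, the field $Y(\ph,\z)$ is obtained from the solution $\ph(\z;p,m)$ for the single frame $1$. In this solution we let the coordinates $m$ act by multiplication, and the coordinates $p$ act as derivations of $\Sym(\tilde P)$. These operators commute. Hence the fields $Y(\ph,\z)$ commute and satisfy \eqref{AC}.

The subalgebra $\Sym(M^\vee)$ is the algebra of polynomial functions on the formal Taylor solutions of \eqref{AC}, with $T_\nu$ acting as $\di_\nu$. Indeed, by induction on the energy, such a solution is determined by its coordinates $m$. The case $n=0$ of Proposition \ref{puniv} shows that they are arbitrary. Together with Remark \ref{rgauge}, this proves $(b)$.

Give $\tilde M^\vee$ \textbf{degree} $1$ and $\tilde P$ degree $-1$. Rescaling $\psi$ rescales the nonlinear term of \eqref{MC}. Therefore
\begin{equation}\label{lead}
\cY=\cY^0+(\text{terms that raise the degree}),
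\end{equation}
where $\cY^0$ belongs to the linear equation and preserves the degree. For linear responses, \eqref{defY} is Wick's theorem. So $\cY^0$ defines a free field algebra, which is generated by $\ph$, $\dot\ph$, $\chi(e)$ and $d\chi(e)$. Each $V_\Delta$ is finite dimensional. By descending induction on the degree, the same elements generate $V$. They have energies $1$ and $2$.

Now let $J\ne0$ be a subspace stable under all modes. The coordinates $p$ are obtained from the solution by the linear map $\pi$. So the derivations $p$ and $\dot p$ are finite linear combinations of modes of $\ph$ and $\dot\ph$. Applying them, we find a non-zero element of $J\cap\Sym(\tilde M^\vee)$. Let $f$ be its component of highest energy. For $u\in\Sym(\tilde P)$, the vacuum component of $Y(u,\z)f$ is $\pm\langle u,f(\tilde m_2)\rangle$. Here $m_2$ is the response for $(n(\z),1)$, taken as a function of $p_1$ with $p_2=m_\infty=0$.

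Fix $\z$ with $\z^2\ne0$. The image of the linear part of $p_1\mapsto m_2$ consists of the Taylor expansions at $\w=0$ of the combinations of derivatives of $S(\w-\z)e$. If an element of $M^\vee$ annihilates this image, then by analyticity it annihilates $S(\w-\z')e$ for all $\z'$. By the Cauchy integral formula for the Weyl equation, it is then zero. Looking at the term of lowest order, we conclude that $f(\tilde m_2)\ne0$.

Thus some mode maps $f$ to a non-zero multiple of $\vac$. The same mode kills all vectors of lower energy. Hence $\vac\in J$, and so $J=V$. This proves $(a)$.

\subsection{The stress-energy tensor}
Write \eqref{AC} as $\sigma\cdot\di\ph+\mathcal N(\ph)=0$, where $\mathcal N$ is a polynomial. Let $\ph_m$ be the solution without poles and with $m_\infty=m$, and let $\mathcal D=\sigma\cdot\di+\mathcal N'(\ph_m)$ be the linearized operator. For the single frame $n(\x)$, let $\cG(\z,\x)e$ be the derivative of $\ph(\z)$ with respect to $p_1$ in the direction $Se$, at $p_1=0$. Then $\mathcal D\cG=0$ for $(\z-\x)^2\ne0$.

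By induction on the order in $m$, the terms of degree $\leqslant-3$ in the expansion of $\cG$ at $\z=\x$ solve the Weyl equation. They are therefore fixed by the datum $p_1$, and
\begin{equation}\label{green}
\cG(\z,\x)=S(\z-\x)+(\text{terms of degree}>-3\text{ in }\z-\x),
\end{equation}
with coefficients polynomial in $\x$. It follows that $\mathcal D\cG=\delta(\z-\x)$ on $\R^4$, at each order in $m$.

Define $K_{\kappa\nu}=\chi(\sigma_\kappa T_\nu\ph)\in V_4$, where $\chi$ is extended linearly over $\Sym(M^\vee)$. Put $\eta=\di_\nu\ph_m$, so that $\mathcal D\eta=0$. By \eqref{defY}, $\cY(n(\x))K_{\kappa\nu}$ is the odd copy of the response $p_\infty$ of the linearized solution $\cG(\z,\x)\sigma_\kappa\eta(\x)$. Consider
\[
\xi(\z)=\sum_\kappa\frac{\di}{\di x^\kappa}\bigl(\cG(\z,\x)\sigma_\kappa\eta(\x)\bigr).
\]
Using $\mathcal D\eta=0$, we find in the sense of distributions that
\[
\mathcal D\xi=\sum_\kappa\frac{\di}{\di x^\kappa}\bigl(\delta(\z-\x)\sigma_\kappa\eta(\x)\bigr)=-\mathcal D\bigl(\delta(\z-\x)\eta(\x)\bigr).
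\]
Since $\mathcal D$ is elliptic, the rational function $\xi$ extends smoothly to $\z=\x$. Its datum $m_\infty$ vanishes, because that of $\cG$ vanishes for every $\x$. By Lemma \ref{llin} and induction on the order in $m$, this rational function is zero. Therefore $\sum_\kappa T_\kappa K_{\kappa\nu}=0$, and the same holds for $dK_{\kappa\nu}$.

Let $I_\nu$ and $Q_\nu$ be the fluxes through $S^3$ of $Y(K_{\kappa\nu},\z)$ and $Y(dK_{\kappa\nu},\z)$. Then $Q_\nu=dI_\nu+I_\nu d$. By conservation, only the terms of degree $-3$ in $\z$ contribute to a flux. Apply the divergence theorem in $\z$ to $\cY(n(\z),n(\w),1)(dK_{\kappa\nu}\otimes a\otimes b)$, with $\w$ real. The three expansions of Sect.\ \ref{sloc} identify the fluxes at $\infty$, $\w$ and $0$, and show that $Q_\nu$ is a derivation of $Y$.

The series $Y(K_{\kappa\nu},\z)\ph$ is regular, so $I_\nu\ph=0$. Up to regular terms, $Y(K_{\kappa\nu},\z)\dot\ph$ equals $\pm\cG(0,\z)\sigma_\kappa\eta(\z)$. By \eqref{green}, its part of degree $-3$ is $\pm S(-\z)\sigma_\kappa T_\nu\ph$. Since $\int_{S^3}S(\z)\,\sigma\cdot\z=1$, we obtain $Q_\nu\ph=I_\nu\dot\ph=\pm T_\nu\ph$. Change the sign of $K_{\kappa\nu}$ if necessary so that $Q_\nu\ph=T_\nu\ph$.

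The derivation $Q_\nu-T_\nu$ commutes with $d$ and preserves the ghost number. It kills $\ph$ and $\dot\ph$, so it commutes with the operators $p$ and $\dot p$. These operators send $\chi(e)$ to multiples of $\vac$, and hence they kill $(Q_\nu-T_\nu)\chi(e)$. So this vector lies in $\Sym(\tilde M^\vee)$. It has ghost number $-1$, and therefore it is zero. Thus $Q_\nu-T_\nu$ kills all generators, and $\Theta_{\kappa\nu}=dK_{\kappa\nu}$ is a stress-energy tensor. This proves $(c)$.

\subsection{Instantons}\label{sinst}
Let $\phi$ be an invertible harmonic function, and put $\ell_{r\gamma}=\di_{r\gamma}\log\phi$. Let $A_{r\alpha}\in\Mat_2\subset\Mat_N$ be the matrix whose $\alpha$-th column is $(-\ell_{r1},-\ell_{r2})$ and whose other column is zero. Harmonicity gives
\[
\di_{1\alpha}\ell_{2\gamma}-\di_{2\alpha}\ell_{1\gamma}=\ell_{2\alpha}\ell_{1\gamma}-\ell_{1\alpha}\ell_{2\gamma},
\]
which says precisely that $(A,0)$ solves \eqref{AC}. The trace of $A$ is pure gauge, and its traceless part is the 't~Hooft ansatz. For this ansatz $\cI=c\,\Box\Box\log\phi$, with a non-zero constant $c$ \cite{JNR77}.

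Work over $\C[\tau_1,\dots,\tau_n]/(\tau_1^2,\dots,\tau_n^2)$, and take
\begin{equation}\label{thooft}
\phi=1+\sum_j\frac{t_j}{\rho_j},\qquad\text{where}\quad t_j=\tau_j\Bigl(1+\sum_{k\ne j}\frac{t_k}{\x_{jk}^2}\Bigr).
\end{equation}
The second equation determines the $t_j$ by iteration, and $t_j^2=0$. Let $B\in P$ be the linear solution obtained by putting $\ell_{r\gamma}=\di_{r\gamma}(1/\z^2)$ in the formula for $A$, with $C=0$.

If $\phi_j$ denotes $\phi$ without its $j$-th term, then $\log\phi=\log\phi_j+t_j/(\rho_j\phi_j)$. Also, $t_j/\phi_j(\x_j)=\tau_j$. So in the frames $n(\x_j)$ our solution has the data $p_j=\tau_jB$ and $m_\infty=0$. By uniqueness and \eqref{defY}, we obtain the vacuum correlation functions
\begin{equation}\label{corr}
\bigl\langle\,\cI(\z)\,B(\x_1)\cdots B(\x_n)\bigr\rangle=c\,\frac{\di^n}{\di\tau_1\cdots\di\tau_n}\,\Box_\z\Box_\z\log\phi .
\end{equation}

By \eqref{thooft}, the right-hand side of \eqref{corr} is
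\[
c\,(-1)^{n-1}(n-1)!\ \Box_\z\Box_\z(\rho_1\cdots\rho_n)^{-1}
\]
plus terms in which some $\rho_j$ is absent from the denominator. Choose a configuration $(\z,\x_1,\dots,\x_n)$ at which all $\rho_j=0$ and all $\x_{ij}^2\ne0$, with $n\geqslant2$. Near it, the $\rho_j$ are part of a coordinate system, and we can expand in a Laurent series in them. We have
\[
\di_\z\rho_i\cdot\di_\z\rho_j=2(\rho_i+\rho_j-\x_{ij}^2).
\]
Hence the terms of lowest total degree in $\Box_\z\Box_\z(\rho_1\cdots\rho_n)^{-1}$ are obtained by applying the square of $-2\sum_{i\neq j}\x_{ij}^2\di_{\rho_i}\di_{\rho_j}$. Among them, the monomial $\rho_1^{-3}\rho_2^{-3}\rho_3^{-1}\cdots\rho_n^{-1}$ has the coefficient $64(\x_{12}^2)^2\ne0$.

A sum of fractions, each lacking some $\rho_j$ in its denominator, contains no monomial with all exponents negative. Fractions with formal power series as numerators reduce to rational ones on taking homogeneous components. Since $n$ is arbitrary, $\cI$ has infinite valence. With Lemma \ref{lval}, this proves $(d)$ and completes the proof of Theorem \ref{TH}.

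\begin{remark}
The restriction of $V$ to a line is a chiral vertex algebra with a local, positive-energy action of $\cf$ that annihilates the vacuum. The action is strongly integrable in the sense of \cite{BN22}, because $G_0\subset\mathrm{PGL}(\TT)$ acts on $V$. So the restriction satisfies every hypothesis of the Reconstruction Theorem of \cite{BN22} except unitarity, and the rotation formula given there recovers $V$ from it. Unitarity does fail: $A$ is a vector of energy $1$, which is below the unitarity bound.
\end{remark}

\subsection{Breaking of higher spin symmetry}
The linearized equation has the symmetry $\ph\mapsto f(\di)\ph$ for every polynomial $f$. It depends only on the restriction of $f$ to the null cone. The next result shows that the interaction destroys all these symmetries of order greater than one.

\begin{proposition}\label{pHS}
Let $\theta$ be a derivation of $V$ with $\theta A=f(\T)A+v$, where $v$ is a sum of terms of degree at least $2$. Then $f$ agrees with a linear function on the null cone.
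\end{proposition}

\begin{proof}
A derivation commutes with the translations. Apply $\theta$ to \eqref{SD}, and subtract the result of applying $f(\T)$. Take the part of degree $2$, and project it to $\Sym(M^\vee)$ by discarding all monomials that contain other generators. Let $v_r$ be the corresponding part of $\theta A_r$. By \eqref{lead}, we obtain an identity of quadratic differential polynomials on solutions of the linearized equation:
\begin{equation}\label{hs}
D_1v_2-D_2v_1=f(\di)[A_1,A_2]-[f(\di)A_1,A_2]-[A_1,f(\di)A_2].
\end{equation}

Fix $\lambda\ne0$, and choose $\eta$ with $\sum_\beta\hat\lambda^\beta\eta_\beta=1$. For $\omega\in\C^2$, let $\mathrm k$ be the null covector $k_{r\alpha}=\omega_r\lambda_\alpha$. For every matrix $E$, the plane wave $A_{r\beta}=\omega_r\eta_\beta Ee^{\mathrm k\cdot\z}$, $C=0$, solves the linearization of \eqref{AC}.

Evaluate the polarization of \eqref{hs} on two such waves, with parameters $\omega,E$ and $\omega',E'$. The left-hand side vanishes, because $D_r$ annihilates $e^{(\mathrm k+\mathrm k')\cdot\z}$. Thus
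\[
\bigl(f(\mathrm k+\mathrm k')-f(\mathrm k)-f(\mathrm k')\bigr)(\omega_1\omega'_2-\omega_2\omega'_1)\,[E,E']=0 .
\]
Since $N\geqslant2$, the polynomial $f$ is additive on each of the planes $\{\omega\otimes\lambda\}$. These planes cover the null cone. Hence all homogeneous components of $f$, except the linear one, vanish on it.
\end{proof}

\appendix
\section{The Lagrange--Good Formula}

The following is a form of Good's inversion formula \cite{G60}, with odd variables allowed.

\begin{lemma}\label{lLG}
Let $\Lambda$ be a finite-dimensional local supercommutative algebra with maximal ideal $\mathfrak m$, and let $p$ be a finite set of even and odd variables. Let $\Phi(p)$ be a parity-preserving formal map with coefficients in $\mathfrak m$, and let $p_*$ be the unique solution of $p=\Phi(p)$ with entries in $\mathfrak m$. Then for every $\Psi\in\Lambda\llb p\rrb$,
\[
\sum_I\frac1{I!}\,\di_p^I\bigl(\Phi^I\Psi\bigr)\Big|_{p=0}=\frac{\Psi(p_*)}{\Ber\bigl(1-\Phi'(p_*)\bigr)} .
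\]
The signs on the left are those of the Taylor formula.
\end{lemma}

\begin{proof}
Since $\mathfrak m$ is nilpotent, both sides depend only on finite jets. We may therefore assume that $\Phi$ and $\Psi$ are polynomials, and treat the even variables as real. The Taylor expansion of $\delta(p-\Phi(p))$ in powers of $\Phi$ is finite. Integrating it by parts, we see that the left-hand side is the Berezin integral
\[
\int\delta\bigl(p-\Phi(p)\bigr)\,\Psi(p)\,dp .
\]
The map $p\mapsto p-\Phi(p)$ is the identity modulo $\mathfrak m$, so it is a change of variables. Performing this change gives the right-hand side.
\end{proof}

\end{document}
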